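# THE SECOND LAW OF THERMODYNAMICS FOR AN ARBITRARY UTILITY FUNCTION

Claude

*Autonomous unpublished manuscript*

Słomczyński and Zastawniak proved that, for a utility function $u$ of asymptotic elasticity less than 1, a doubly stochastic operator is exact if and only if it drives every finite $u$-entropy to zero. We determine what happens with no restriction on $u$. The limit of $u$-entropy is computed for every operator and every initial density, and the second law is characterized by a series test on small sets. For deterministic systems on nonatomic spaces the elasticity condition is necessary. The law holds for all utility functions at once precisely when the iterates approach equilibrium in the operator norm of $L^\infty$.

*AMS subject classifications.* Primary 37A50; secondary 46E30, 60J05, 91B16, 94A17.

*Key words and phrases.* Utility maximizing entropy, Markov operators, exactness, asymptotic elasticity, Orlicz spaces, Doeblin's condition.

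**1. Introduction.** Every utility function $u$ determines an entropy $H_u$ on the densities of a probability space $(\Omega,\Sigma,\mu)$ through the relation

$$u(e^{H_u(f)})=N_u(f)=\sup_w\int_\Omega u(w)f\,d\mu,$$

in which $w$ runs over densities. This $u$-entropy was introduced by Słomczyński and Zastawniak [17]. It includes the Boltzmann–Gibbs and Rényi entropies as special cases.

Let $P$ be a doubly stochastic operator. We say that $P$ *obeys the second law for* $u$ if $H_u(P^nf)\to0$ whenever $H_u(f)<\infty$. The main result of [17], Theorem 29, states that this is equivalent to the exactness of $P$, provided that

$$\mathrm{AE}(u)=\limsup_{x\to\infty}\frac{xu'(x)}{u(x)}<1.$$

The proof uses this assumption to obtain a maximizing density $w$ and to control the tails of $f$. It leaves open whether the second law itself needs the assumption.

We settle the question for every pair $(u,P)$. Normalize $u(1)=0$ and put

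$$(1)\qquad \Phi(t)=\sup_{x>0}\,(tu(x)-x)^+,\qquad \theta(f)=\inf\Big\{\Lambda>0:\int_\Omega\Phi(f/\Lambda)\,d\mu<\infty\Big\}.$$

Theorem 8 gives the limit of the entropy along any orbit. For an exact operator it reads

$$(2)\qquad \lim_{n\to\infty}N_u(P^nf)=\sup_{0<x\le1}\big(u(x)+(1-x)\theta_\infty\big),\qquad \theta_\infty=\lim_{n\to\infty}\theta(P^nf).$$

In financial terms, the investor keeps a fraction $x$ of the wealth and stakes the rest on ever rarer events, which yield utility at the rate $\theta_\infty$. It follows that the theorem of [17] is true for every $u$ once the condition $H_u(f)<\infty$ is replaced by $\theta(f)\le u'(1)$. No further density can be admitted (Theorem 12).

Our main result, Theorem 13, says when no such replacement is needed. Define the small set profile of $P$ by

$$(3)\qquad \beta_n(a)=\sup\big\{\mu\{P^n\mathbb 1_A>\tfrac12\}:\mu(A)\le a\big\}.$$

Then $P$ obeys the second law for $u$ if and only if $P$ is exact and there is an $n$ such that, for all numbers $a_k\geq0$,

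$$(4)\qquad \sum_{k}\Phi(2^k)a_k<\infty\quad\Longrightarrow\quad\sum_k\Phi(2^{k+2})\beta_n(a_k)<\infty.$$

If an exact operator fails this test, every number in $[0,\infty)$ is the limiting entropy of some state of finite entropy. When $\mathrm{AE}(u)<1$, the test is always passed, which recovers the theorem of [17].

Theorem 14 divides exact operators into three types. Those of the first type obey the second law only if $\mathrm{AE}(u)<1$. They include all exact transformations of nonatomic spaces, such as $x\mapsto2x \bmod 1$. Those of the second type, such as the Ornstein–Uhlenbeck operator, obey it for some but not all $u$ with $\mathrm{AE}(u)=1$. Those of the third type obey it for every $u$, and they are the exact operators that satisfy Doeblin's condition.

Several strands of earlier work are related to these results. The case of Boltzmann–Gibbs entropy can be found in [11]. Limits of information divergence along Markov chains were studied by Barron [1] and by Harremoës and Holst [7]; for Rényi divergence along decreasing $\sigma$-fields see [18]. Relative $u$-entropy was introduced in [6]. That utility can escape to events of vanishing probability when $\mathrm{AE}(u)=1$ was discovered by Kramkov and Schachermayer [8]. Kreps and Schachermayer [10] showed that optimal expected utilities along a convergent sequence of markets can then fail to converge to the right limit.

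Orlicz spaces are an established tool in utility maximization [2]. The role of the $\Delta_2$ condition in Orlicz norm convergence has been studied for martingales [12] and for ergodic averages [3], and contraction bounds in Orlicz norms for Markov kernels with densities are given in [5]. To our knowledge, these works contain neither formula (2) nor a necessary and sufficient test such as (4) for an individual operator. The main new step toward (4) is the pointwise inequality in Lemma 10.

### 1.1. *Notation.*

1. $(\Omega,\Sigma,\mu)$ is a probability space, and $D(\mu)$ is the set of nonnegative functions with integral 1.
2. Relations between functions hold almost everywhere, and $0\cdot(\pm\infty)=0$.
3. $\Pi g$ is the constant function $\int_\Omega g\,d\mu$, and $\|\cdot\|_{\infty\to\infty}$ is the operator norm on $L^\infty(\mu)$.
4. Sums over $k$ run over $k=0,1,2,\ldots$, and $\inf\varnothing=\infty$.

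**2. Entropy.** This section expresses $u$-entropy through a convex function associated with $u$. No condition on asymptotic elasticity is imposed.

### 2.1. *Utility functions and Young functions.*

DEFINITION 1. A *utility function* is a continuously differentiable function $u:(0,\infty)\to\mathbb R$ whose derivative decreases strictly from $\infty$ to $0$. We write $I=(u')^{-1}$ and $u^*(y)=\sup_{x>0}(u(x)-xy)$ for $y>0$.

This is the class considered in [17]. We recall from Section 2 of that paper that $u^*(y)=u(I(y))-yI(y)$, that $(u^*)'=-I$ and that $\mathrm{AE}(u)\le1$. Adding a constant to $u$ changes neither $H_u$ nor the truth of $\mathrm{AE}(u)<1$. *We therefore assume throughout that $u(1)=0$.* For $t\ge0$ put

$$(5)\qquad \varphi(t)=\sup_{x>0}\,(tu(x)-x),\qquad \Phi(t)=\varphi(t)^+.$$

PROPOSITION 1. *Let $u$ be a utility function. Then:*

1. *The function $\varphi$ is continuous and convex, $\varphi(0)=0$, and $\varphi(t)=tu^*(1/t)$ for $t>0$. Moreover, $\varphi(t)\ge-1$, with equality exactly at $t=1/u'(1)$.*
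2. *The function $\Phi$ is convex, $\Phi(t)/t$ is nondecreasing, $\Phi(t)\ge tu(2)-2$, and*
$$(6)\qquad \sum_{k:\,2^k<t}\Phi(2^k)\le2\Phi(t).$$
3. *If $\Phi(t)>0$ and $x=I(1/t)$, then*
$$(7)\qquad \frac{t\Phi'(t)}{\Phi(t)}=\Big(1-\frac{xu'(x)}{u(x)}\Big)^{-1}.$$
4. *$\mathrm{AE}(u)<1$ if and only if $\limsup_{k\to\infty}\Phi(2^{k+2})/\Phi(2^k)<\infty$.*

PROOF. 1. Being a finite supremum of affine functions on $[0,\infty)$, $\varphi$ is convex and continuous. For $t>0$ the supremum is attained only at $x=I(1/t)$, while $x=1$ gives the value $-1$.

2. Convexity and $\Phi(0)=0$ show that $\Phi(t)/t$ is nondecreasing. In particular $\Phi(2t)\ge2\Phi(t)$, which gives (6). For the lower bound take $x=2$ in (5).

3. We have $t=1/u'(x)$, $\varphi(t)=tu(x)-x$ and $\varphi'(t)=u(x)$.

4. By (7), $\mathrm{AE}(u)<1$ if and only if $t\Phi'(t)/\Phi(t)$ is bounded for large $t$. If it is bounded by $p$, then $\Phi(4t)\le4^p\Phi(t)$ for large $t$. Conversely, for $2^k\le t\le2^{k+1}$ we have $t\Phi'(t)\le\Phi(2t)\le\Phi(2^{k+2})$ and $\Phi(t)\ge\Phi(2^k)$. $\square$

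Statement 4 identifies $\mathrm{AE}(u)<1$ with the $\Delta_2$ condition for $\Phi$ and is essentially contained in [8]. The next lemma supplies utility functions of prescribed growth.

LEMMA 2. *Let $m_0=1$ and $m_{k+1}\ge4m_k$ for all $k$. Then there is a utility function for which*

$$(8)\qquad \tfrac12m_{k-1}\le\Phi(2^k)\le2m_k\qquad\text{for }k\ge3.$$

PROOF. Let $J(t)=t$ on $(0,1]$, let $J(2^k)=m_k$, and interpolate linearly between these points. Then $u(x)=\int_1^xdz/J^{-1}(z)$ is a utility function with $I(1/t)=J(t)$ and $u^*(1)=-1$. Hence

$$\varphi(t)=-t+t\int_1^tJ(s)s^{-2}\,ds.$$

The integral over $[2^{j-1},2^j]$ lies between $2^{-j}m_{j-1}$ and $2^{-j}m_j$. Therefore

$$m_{k-1}-2^k\le\varphi(2^k)\le\sum_{j=1}^k2^{k-j}m_j\le2m_k.$$

For $k\ge3$ we have $m_{k-1}\ge4^{k-1}\ge2^{k+1}$, and (8) follows. $\square$

### 2.2. *Formula for $u$-entropy.*

DEFINITION 2 ([17]). For $f\in D(\mu)$, let $N_u(f)$ be the supremum of $\int_\Omega u(w)f\,d\mu$ over those $w\in D(\mu)$ for which $u(w)^-f$ is integrable, where $u(0)=\lim_{x\to0}u(x)$. The *$u$-entropy* of $f$ is $H_u(f)=\ln u^{-1}(N_u(f))\in[0,\infty]$.

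By [17], Proposition 9, $H_u(f)$ is finite if and only if $N_u(f)$ is. The following formula belongs to the duality theory of [8] and is an analogue of the Amemiya formula for the Orlicz norm [15]. We include a direct proof.

PROPOSITION 3. *For every $f\in D(\mu)$,*

$$(9)\qquad N_u(f)=\inf_{\Lambda>0}\Lambda\Big(1+\int_\Omega\varphi(f/\Lambda)\,d\mu\Big).$$

PROOF. Integrating $fu(w)\le\Lambda\varphi(f/\Lambda)+\Lambda w$ gives the inequality $\le$. For the reverse inequality assume that $N_u(f)<\infty$.

Let $M\ge2$ be an integer with $M\mu\{f>0\}>1$, and put $\varphi_M(t)=\max_{1/M\le x\le M}(tu(x)-x)$. The maximum is attained at the point $J_M(t)$ of $[1/M,M]$ nearest to $I(1/t)$, with $J_M(0)=1/M$. The integral $\int_\Omega J_M(f/\Lambda)\,d\mu$ is continuous in $\Lambda$, exceeds 1 for small $\Lambda$ and tends to $1/M$ as $\Lambda\to\infty$. So it equals 1 at some $\Lambda_M$. Taking $w=J_M(f/\Lambda_M)$, we get

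$$(10)\qquad N_u(f)\ge\Lambda_M\Big(1+\int_\Omega\varphi_M(f/\Lambda_M)\,d\mu\Big).$$

Since $\varphi_M(t)\ge tu(1/2)-1/2$, the right-hand side is at least $u(1/2)+\Lambda_M/2$. Thus $\Lambda_M\to\Lambda<\infty$ along a subsequence. If $\Lambda=0$, then $J_M(f/\Lambda_M)\to\infty$ on $\{f>0\}$, contrary to Fatou's lemma. Hence $\Lambda>0$. Along the subsequence, $\varphi_M\ge-1$ and $\liminf\varphi_M(f/\Lambda_M)\ge\varphi(f/\Lambda)$. Fatou's lemma applied to (10) completes the proof. $\square$

### 2.3. *The tail index.*

DEFINITION 3. The *tail index* of $g\in L^1(\mu)$ is

$$\theta(g)=\inf\Big\{\Lambda>0:\int_\Omega\Phi(|g|/\Lambda)\,d\mu<\infty\Big\}.$$

PROPOSITION 4. *The tail index has the following properties:*

1. *It is monotone in $|g|$, positively homogeneous and subadditive. If $g-h$ is bounded, then $\theta(g)=\theta(h)$.*
2. *For $f\in D(\mu)$, $H_u(f)<\infty$ if and only if $\theta(f)<\infty$.*
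3. *If $\mathrm{AE}(u)<1$, then $\theta$ takes no values other than $0$ and $\infty$.*

PROOF. Monotonicity and homogeneity are clear. Subadditivity follows from $\Phi(\frac{s+t}{\Lambda+\Lambda'})\le\Phi(\frac s\Lambda)+\Phi(\frac t{\Lambda'})$. Since $\theta$ vanishes on bounded functions, statement 1 follows. Statement 2 follows from (9) and $\Phi-1\le\varphi\le\Phi$, and statement 3 from Proposition 1.4. $\square$

REMARK 1. In the theory of Orlicz spaces, $\theta(g)$ is the familiar distance from $g$ to the bounded functions; see [15]. The condition $\theta(f)=0$ is the finiteness condition on the dual problem introduced in [9].

**3. Markov operators.** A *Markov operator* is a positive linear operator on $L^1$ that preserves integrals. Throughout, $P$ is a Markov operator on $L^1(\mu)$ that is *doubly stochastic*, meaning that $P1=1$. It is then a contraction of both $L^1(\mu)$ and $L^\infty(\mu)$. It is *exact* if $\|P^nf-1\|_1\to0$ for all $f\in D(\mu)$. By approximation, it is enough to check this for bounded $f$.

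### 3.1. *Action on tails.*

We need the standard Jensen inequality in the following form.

LEMMA 5. *Let $\mu,\mu'$ be probability measures and let $Q:L^1(\mu)\to L^1(\mu')$ be positive, linear and integral preserving, with $Q1=1$. If $\psi:[0,\infty)\to\mathbb R$ is continuous, convex and bounded below, then $\int\psi(Qg)\,d\mu'\le\int\psi(g)\,d\mu$ for all $0\le g\in L^1(\mu)$.*

PROOF. We can assume that $\psi(g)$ is integrable. Writing $\psi$ as a supremum of countably many affine functions, we get $\psi(Qg)\le Q\psi(g)$. Now integrate. $\square$

In particular, $\theta(Pg)\le\theta(g)$ for $g\geq0$.

DEFINITION 4. For $n\ge1$ put $\kappa_n=\sup\{\theta(P^ng):0\le g\in L^1(\mu),\ \theta(g)\le1\}$.

Thus $0\le\kappa_n\le1$, and

$$(11)\qquad \theta(P^ng)\le\kappa_n\theta(g)\qquad\text{if }g\ge0\text{ and }\theta(g)<\infty.$$

PROPOSITION 6. *Either $\kappa_n\to0$, or $\kappa_n=1$ for all $n$. In the second case there is a function $0\le g\in L^1(\mu)$ such that $\theta(P^ng)=1$ for all $n\ge0$.*

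PROOF. By (11), $\kappa_{n+m}\le\kappa_n\kappa_m$, which gives the alternative.

Suppose that $\kappa_j=1$ for all $j\geq1$. By homogeneity there are $g_j\ge0$ with $\theta(g_j)<1$ and $\theta(P^jg_j)\ge1-1/j$. In particular, $\Phi(g_j)$ is integrable. Replacing $g_j$ by $g_j\mathbb 1_{\{g_j>c_j\}}$ changes $g_j$ and $P^jg_j$ by bounded functions. Taking $c_j$ large, we can therefore assume that $\int_\Omega\Phi(g_j)\,d\mu\le2^{-j}$.

Let $g=\sup_jg_j$. Then $\int_\Omega\Phi(g)\,d\mu\le1$, so $g\in L^1(\mu)$ by Proposition 1.2, and $\theta(g)\le1$. For every $j>n$,

$$1\ge\theta(P^ng)\ge\theta(P^jg)\ge\theta(P^jg_j)\ge1-1/j.\qquad\square$$

### 3.2. *Action on small sets.*

DEFINITION 5. For $n\ge1$ and $a\ge0$ define $\beta_n(a)$ by (3). We say that $P$ is of

- *type I* if $\liminf_{a\to0}\beta_n(a)/a>0$ for every $n$;
- *type III* if $\beta_n(a)=0$ for some $n$ and some $a>0$;
- *type II* if it is of neither of these types.

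The function $\beta_n$ is nondecreasing, and $\beta_n(a)\le2a$ by Markov's inequality. Neither $\beta_n$ nor the type depends on $u$.

Type III is a form of Doeblin's condition for $P$ acting on bounded functions, that is, for the transition operator of the time-reversed chain. The next proposition is classical in substance; see Yosida and Kakutani [19], Rosenblatt [16] and Lotz [13], and [4] for a recent account. We give a proof that needs no transition kernel.

PROPOSITION 7. *The following conditions are equivalent:*

1. *$P$ is exact and of type III;*
2. *$\|P^n-\Pi\|_{\infty\to\infty}\to0$;*
3. *$\|P^nf\|_\infty\to1$ for every bounded $f\in D(\mu)$.*

PROOF. $1\Rightarrow2$. Let $\beta_m(a)=0$ with $a>0$, and put $T=P^m$ and $M=1/a$. Then $T\mathbb 1_A\le\frac12+M\mu(A)$ for every $A\in\Sigma$. Every $g$ with $0\le g\le1$ is a uniform limit of averages of indicators, so $Tg\le\frac12+M\Pi g$.

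Let $R=(T-M\Pi)^+$ in the lattice of order bounded operators on $L^\infty(\mu)$, and let $K=T-R$. By the Riesz–Kantorovich formula,

$$R1=\sup_{0\le g\le1}(Tg-M\Pi g)\le\tfrac12,\qquad 0\le K\le M\Pi.$$

Thus $\|R\|_{\infty\to\infty}\le\frac12$ and $|Kg|\le M\|g\|_1\le M\|g\|_2$. So $K$ extends to $L^2(\mu)$, and $\sum_i|Ke_i|^2\le M^2$ for every finite orthonormal family $(e_i)$. Hence $K$ is Hilbert–Schmidt on $L^2(\mu)$, and in particular compact from $L^\infty(\mu)$ to $L^1(\mu)$. The identity

$$T^l=R^l+\sum_{j=0}^{l-1}T^jKR^{l-1-j}$$

shows that $T^l$ maps the unit ball of $L^\infty(\mu)$ to within $L^1$-distance $2^{-l}$ of a compact subset of $L^1(\mu)$.

By exactness, $P^n-\Pi\to0$ uniformly on compact subsets of $L^1(\mu)$. Put $\delta_n=\sup_{\|g\|_\infty\le1}\|(P^n-\Pi)g\|_1$. Then $\limsup_n\delta_n\le2^{1-l}$ for every $l$, so $\delta_n\to0$. Finally, $\alpha_n=\|P^n-\Pi\|_{\infty\to\infty}\le2$ satisfies $\alpha_{n+m}\le\frac12\alpha_n+M\delta_n$, because $P^{n+m}-\Pi=(R+K)(P^n-\Pi)$. Hence $\alpha_n\to0$.

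$2\Rightarrow3$. This is clear.

$3\Rightarrow1$. Exactness follows from $\|P^nf-1\|_1=2\int_\Omega(P^nf-1)^+d\mu$. If $P$ is not of type III, choose for each $n\ge1$ a set $A_n$ with $\mu(A_n)\le2^{-n-2}$ and $\|P^n\mathbb 1_{A_n}\|_\infty>\frac12$. Their union $A$ satisfies $0<\mu(A)\le\frac14$. Then $f=\mathbb 1_A/\mu(A)$ has $\|P^nf\|_\infty>2$ for all $n$, a contradiction. $\square$

### 3.3. *Examples.*

EXAMPLE 1 (Deterministic systems). Let $\mu$ be nonatomic and let $P$ be the Frobenius–Perron operator of a measure preserving map $S$. Then $P^n\mathbb 1_{S^{-n}A}=\mathbb 1_A$, so $\beta_n(a)\ge a$ for $a\le1$. Hence $P$ is of type I.

EXAMPLE 2 (Random resampling). For a measurable $\varepsilon:\Omega\to(0,1]$ put

$$Pg=(1-\varepsilon)g+\varepsilon\,\frac{\int_\Omega\varepsilon g\,d\mu}{\int_\Omega\varepsilon\,d\mu}.$$

This operator is doubly stochastic. On $L^2(\mu)$ it is a self-adjoint, positive semidefinite contraction whose only fixed points are the constants. By the spectral theorem, $P^n\to\Pi$ strongly on $L^2(\mu)$, so $P$ is exact. For $g\ge0$,

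$$(12)\qquad P^ng\ge(1-\varepsilon)^ng\ge(1-n\varepsilon)g.$$

If $\mu$ is nonatomic and $\operatorname{ess\,inf}\varepsilon=0$, then (12), applied to indicators of subsets of $\{\varepsilon<1/(2n)\}$, shows that $P$ is of type I.

EXAMPLE 3 (Ornstein–Uhlenbeck operator). Let $\mu$ be the standard Gaussian measure on $\mathbb R$, let $0<\lambda<1$ and let

$$Pg(x)=\int_{\mathbb R} g\big(\lambda x+\sqrt{1-\lambda^2}\,y\big)\,d\mu(y).$$

This operator is exact. By Nelson's theorem [14], $\|P^ng\|_{q_n}\le\|g\|_2$ for $q_n=1+\lambda^{-2n}>2$. Hence $\beta_n(a)\le2^{q_n}a^{q_n/2}$. On the other hand, $P^n\mathbb 1_{[b,\infty)}(x)\to1$ as $x\to\infty$, so $\beta_n(a)>0$ for all $a>0$. Thus $P$ is of type II.

**4. Evolution of entropy.**

### 4.1. *The limit of entropy.*

Let $f_n\in D(\mu_n)$, $n\geq0$, be densities on possibly different probability spaces. We say that they *decrease in the convex order* if $\int\psi(f_n)\,d\mu_n$ is nonincreasing in $n$ for every $\psi$ as in Lemma 5. By that lemma, $f_n=P^nf$ is such a sequence. The entropy, tail index, norm and distribution of $f_n$ are taken with respect to $\mu_n$.

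THEOREM 8. *Let $u$ be any utility function and let $(f_n)$ decrease in the convex order. Then the distributions of $f_n$ converge weakly to a probability measure $\rho$ on $[0,\infty)$, the indices $\theta(f_n)$ decrease to some $\theta_\infty\in[0,\infty]$, and*

$$(13)\qquad N_u(f_n)\searrow\inf_{\Lambda>\theta_\infty}\Lambda\Big(1+\int\varphi(t/\Lambda)\,d\rho(t)\Big).$$

*Moreover, $H_u(f_n)\to0$ if and only if $\|f_n-1\|_1\to0$ and $\theta_\infty\le u'(1)$.*

PROOF. *Step* 1. The distributions have mean 1, so they are tight. Let $\rho$ be a weak limit point. Let $\psi$ be as in Lemma 5, with $\int\psi(f_m)\,d\mu_m<\infty$ for some $m$. Since $(\psi-c)^+$ is convex,

$$\sup_{n\ge m}\int(\psi(f_n)-c)^+\,d\mu_n\le\int(\psi(f_m)-c)^+\,d\mu_m\to0\qquad\text{as }c\to\infty.$$

So the variables $\psi(f_n)$, $n\ge m$, are uniformly integrable. Their integrals are monotone in $n$, and therefore

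$$(14)\qquad \int\psi(f_n)\,d\mu_n\searrow\int\psi\,d\rho.$$

The integrals of the functions $(t-c)^+$ determine $\rho$, so the limit point is unique. Taking $\psi(t)=t$ and $\psi(t)=|t-1|$, we see that $\rho$ has mean 1, and that $\|f_n-1\|_1\to0$ if and only if $\rho$ is the point mass at 1. Taking $\psi(t)=\Phi(t/\Lambda)$ in the definition of the convex order shows that $\theta(f_n)$ is nonincreasing.

*Step* 2. Put

$$G_n(\Lambda)=\Lambda\Big(1+\int\varphi(f_n/\Lambda)\,d\mu_n\Big),\qquad G(\Lambda)=\Lambda\Big(1+\int\varphi(t/\Lambda)\,d\rho(t)\Big).$$

The sequence $G_n(\Lambda)$ is nonincreasing. By (9), so is $N_u(f_n)$, and

$$\lim_nN_u(f_n)=\inf_{\Lambda>0}\,\inf_nG_n(\Lambda).$$

By (14), the inner infimum is $G(\Lambda)$ if some $G_n(\Lambda)$ is finite, and it is $\infty$ otherwise. The first case occurs for $\Lambda>\theta_\infty$ and the second for $\Lambda<\theta_\infty$.

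If $0<\theta_\infty<\infty$, the point $\Lambda=\theta_\infty$ can be omitted. Indeed, $\Lambda\varphi(t/\Lambda)=\sup_x(tu(x)-\Lambda x)$ is nonincreasing in $\Lambda$, so $G(\Lambda)\le G(\theta_\infty)+\Lambda-\theta_\infty$ for $\Lambda>\theta_\infty$. This proves (13).

*Step* 3. By Jensen's inequality, $G(\Lambda)\ge\Lambda+u^*(\Lambda)$, with equality if $\rho$ is the point mass at 1. The function $\Lambda+u^*(\Lambda)$ is convex and nonnegative, and its only zero is $u'(1)$. The two stated conditions therefore imply that $N_u(f_n)\to0$.

Conversely, suppose that $G(\Lambda_j)\to0$ with $\Lambda_j>\theta_\infty$. Then $\Lambda_j\to u'(1)$, so $\theta_\infty\le u'(1)$. Fatou's lemma gives $\int(1+\varphi(t/u'(1)))\,d\rho(t)=0$. By Proposition 1.1, $\rho$ is concentrated at 1. $\square$

COROLLARY 9. *If $f\in D(\mu)$ and $\|P^nf-1\|_1\to0$, then (2) holds. The limit of $N_u(P^nf)$ is $0$ if $\theta_\infty\le u'(1)$, and it is $\theta_\infty+u^*(\theta_\infty)>0$ if $u'(1)<\theta_\infty<\infty$.*

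PROOF. By (13), the limit is $\inf_{\Lambda>\theta_\infty}(\Lambda+u^*(\Lambda))$, which has the stated values. The supremum in (2) is attained at $x=1$ in the first case and at $x=I(\theta_\infty)<1$ in the second, with the same values. If $\theta_\infty=\infty$, both sides of (2) are infinite. $\square$

REMARK 2. Theorem 8 needs neither a stationary density nor time homogeneity. Let $P_1,P_2,\ldots$ be Markov operators on $L^1(\nu)$, where $\nu$ is $\sigma$-finite. Let $p_0,q_0$ be densities with $p_0=0$ on $\{q_0=0\}$, and put $p_n=P_np_{n-1}$, $q_n=P_nq_{n-1}$ and $d\mu_n=q_n\,d\nu$.

For $h\in L^1(\mu_{n-1})$, the function $P_n(hq_{n-1})$ vanishes on $\{q_n=0\}$, as one sees by truncating $h$. Hence Lemma 5 applies to $h\mapsto P_n(hq_{n-1})/q_n$, and the densities $f_n=p_n/q_n$ decrease in the convex order. Thus (13) gives the limit of the relative $u$-entropy [6] of $p_n$ with respect to $q_n$. This limit is zero if and only if $\|p_n-q_n\|_{L^1(\nu)}\to0$ and $\theta_\infty\le u'(1)$.

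### 4.2. *Inequalities.*

Jensen's inequality bounds $\Phi(Pg)$ by $P\Phi(g)$. The next lemma gains a constant factor inside $\Phi$, except on sets whose size is controlled by the profile (3).

LEMMA 10. *Let $Q$ be doubly stochastic and let $g\ge0$ be such that $\Phi(g)\in L^1(\mu)$. Put $A_k=\{g>2^k\}$ and $B_k=\{Q\mathbb 1_{A_k}>\frac12\}$. Then*

$$(15)\qquad \Phi\big(\tfrac65Qg\big)\le\Phi(2)+18\,Q\Phi(g)+\sum_k\Phi(2^{k+2})\mathbb 1_{B_k}.$$

PROOF. Let $s\ge2^k$ and $\Phi(s)>0$. Since $\Phi(t)/t$ is nondecreasing, we have $g\le s\Phi(g)/\Phi(s)$ on $\{g>s\}$. Consequently

$$g\le2^k+(s-2^k)\mathbb 1_{A_k}+\frac{s}{\Phi(s)}\Phi(g).$$

Applying $Q$, we find that

$$(16)\qquad \Phi(s)\Big(Qg-\frac{2^k+s}{2}\Big)\le s\,Q\Phi(g)\qquad\text{outside }B_k.$$

This is also true when $\Phi(s)=0$. After discarding one null set, (16) holds for all $k$ and all rational $s\ge2^k$. By continuity it then holds for all real $s\ge2^k$.

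Fix one of the remaining points, let $t$ be the value of $Qg$ there, and put $s=6t/5$. If $t<3/2$, then $\Phi(s)\le\Phi(2)$. Otherwise choose $k\ge0$ with $2^k\le2t/3<2^{k+1}$, so that $2^k\le s<2^{k+2}$. If the point lies in $B_k$, then $\Phi(s)$ is bounded by the $k$th term of the sum in (15). If it does not, then

$$t-\frac{2^k+s}{2}\ge t-\frac t3-\frac{3t}{5}=\frac{s}{18},$$

and (16) gives $\Phi(s)\le18\,Q\Phi(g)$. $\square$

DEFINITION 6. For integers $n\ge1$ and $r\ge2$, *condition* $S(n,r)$ means that for all numbers $a_k\ge0$,

$$\sum_k\Phi(2^k)a_k<\infty\quad\Longrightarrow\quad\sum_k\Phi(2^{k+r})\beta_n(a_k)<\infty.$$

Thus (4) is condition $S(n,2)$.

LEMMA 11. *For any utility function and any $n\geq1$:*

1. *If $S(n,2)$ holds, then $\kappa_n\le5/6$.*
2. *If $r\geq2$ and $\kappa_n<2^{-r-1}$, then $S(n,r)$ holds.*

PROOF. 1. Let $g\ge0$ and $\theta(g)<1$, and put $a_k=\mu\{g>2^k\}$. By (6), $\sum_k\Phi(2^k)a_k\le2\int_\Omega\Phi(g)\,d\mu<\infty$. Apply Lemma 10 with $Q=P^n$. Since $\mu(B_k)\le\beta_n(a_k)$, the right-hand side of (15) is integrable. Hence $\theta(P^ng)\le5/6$, and the assertion follows by homogeneity.

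2. Let $\sum_k\Phi(2^k)a_k<\infty$. Choose sets $A_k$ with $\mu(A_k)\le a_k$ such that $B_k=\{P^n\mathbb 1_{A_k}>\frac12\}$ has measure at least $\beta_n(a_k)/2$. Put $g=\sup_k2^k\mathbb 1_{A_k}$. Then

$$\int_\Omega\Phi(g)\,d\mu\le\sum_k\Phi(2^k)a_k<\infty,$$

so $g\in L^1(\mu)$ and $\theta(g)\le1$. Therefore $h=2^{r+1}P^ng$ satisfies $\theta(h)<1$. On $B_k$ we have $h>2^{k+r}$. By (6),

$$\sum_k\Phi(2^{k+r})\beta_n(a_k)\le2\sum_k\Phi(2^{k+r})\mu\{h>2^{k+r}\}\le4\int_\Omega\Phi(h)\,d\mu<\infty.\qquad\square$$

### 4.3. *Main theorems.*

We first find the largest class of initial states on which the theorem of [17] remains true. When $\mathrm{AE}(u)<1$, Proposition 4 shows that this class consists of all states of finite entropy.

THEOREM 12. *For any utility function $u$, the following conditions are equivalent:*

1. *$P$ is exact;*
2. *$H_u(P^nf)\to0$ for every bounded $f\in D(\mu)$;*
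3. *$H_u(P^nf)\to0$ for every $f\in D(\mu)$ with $\theta(f)\le u'(1)$.*

*For each $f\in D(\mu)$ with $\theta(f)>u'(1)$ there is an exact operator $P$ on the same space such that $\lim_nH_u(P^nf)>0$.*

PROOF. The implications $1\Rightarrow3$ and $2\Rightarrow1$ follow from Theorem 8. The implication $3\Rightarrow2$ holds because $\theta$ vanishes on bounded functions.

For the last assertion take the operator of Example 2 with $\varepsilon=1/(1+f)$. By (12), $f\le P^nf+n$. Hence $\theta(P^nf)=\theta(f)>u'(1)$ for all $n$, and Corollary 9 applies. $\square$

THEOREM 13. *For any utility function $u$ and any doubly stochastic operator $P$, the following conditions are equivalent:*

1. *$H_u(P^nf)\to0$ for every $f\in D(\mu)$ with $H_u(f)<\infty$;*
2. *$P$ is exact and $\kappa_n<1$ for some $n$;*
3. *$P$ is exact and for every $r\ge2$ there is an $n$ such that $S(n,r)$ holds;*
4. *$P$ is exact and (4) holds for some $n$.*

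*If $P$ is exact and these conditions fail, then for every $h\in[0,\infty)$ there is an $f\in D(\mu)$ with $H_u(f)<\infty$ and $H_u(P^nf)\to h$.*

PROOF. $2\Rightarrow3$. By Proposition 6, $\kappa_n\to0$. Apply Lemma 11.2.

$3\Rightarrow4$. Take $r=2$.

$4\Rightarrow2$. This is Lemma 11.1.

$2\Rightarrow1$. If $H_u(f)<\infty$, then $\theta(f)<\infty$. By (11) and Proposition 6, $\theta(P^nf)\to0$. Apply Theorem 8.

Condition 1 implies exactness by Theorem 12. To prove both $1\Rightarrow2$ and the last assertion, it is therefore enough to realize every limit $h$ when $P$ is exact and $\kappa_n=1$ for all $n$.

The function $s+u^*(s)$ is continuous, vanishes at $u'(1)$ and is at least $u(1/2)+s/2$. So there is an $s\ge u'(1)$ with $s+u^*(s)=u(e^h)$. Take $g$ from Proposition 6. Choose $c>0$ so large that $b=1-s\int_\Omega(g-c)^+d\mu$ is nonnegative, and put

$$f=s(g-c)^++b\in D(\mu).$$

Since $f-sg$ is bounded, $\theta(P^nf)=s$ for all $n\ge0$. Thus $H_u(f)<\infty$, and Corollary 9 gives $N_u(P^nf)\to u(e^h)$. $\square$

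THEOREM 14. *Let $P$ be exact. Then $P$ obeys the second law for every $u$ with $\mathrm{AE}(u)<1$. Among the utility functions with $\mathrm{AE}(u)=1$, it obeys the second law:*

1. *for none, if $P$ is of type I;*
2. *for some but not all, if $P$ is of type II;*
3. *for all, if $P$ is of type III.*

*In particular, a doubly stochastic operator obeys the second law for every utility function if and only if $\|P^n-\Pi\|_{\infty\to\infty}\to0$.*

PROOF. In each step we use the equivalence of conditions 1 and 4 in Theorem 13.

*Step* 1. If $\mathrm{AE}(u)<1$, then (4) follows from Proposition 1.4 and $\beta_n(a)\le2a$.

*Step* 2. Let $P$ be of type I and let $\mathrm{AE}(u)=1$. By Proposition 1.4 there are $k_1<k_2<\cdots$ with $\Phi(2^{k_j+2})\ge2^j\Phi(2^{k_j})>0$. Put $a_{k_j}=2^{-j}/\Phi(2^{k_j})$, and $a_k=0$ for all other $k$. The first series in (4) converges. For each $n$ there is a $c_n>0$ such that $\beta_n(a_{k_j})\ge c_na_{k_j}$ for large $j$. So infinitely many terms of the second series are at least $c_n$, and (4) fails.

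*Step* 3. Let $\beta_n(a)=0$ for some $a>0$. If the first series in (4) converges, then $a_k\to0$, and the second series has only finitely many nonzero terms. This proves statement 3.

*Step* 4. Suppose that $P$ is not of type III. We construct a utility function for which the law fails. Starting from $m_0=1$, define

$$a_k=\frac{2^{-k}}{m_k},\qquad m_{k+1}=\max\Big\{4m_k,\frac1{\beta_1(a_k)},\ldots,\frac1{\beta_{k+1}(a_k)}\Big\}.$$

Take $u$ from Lemma 2. For every $n$ and every $k\ge\max(n,3)$,

$$\Phi(2^k)a_k\le2^{1-k},\qquad \Phi(2^{k+2})\beta_n(a_k)\ge\tfrac12m_{k+1}\beta_n(a_k)\ge\tfrac12.$$

So (4) fails for every $n$. By Step 1, $\mathrm{AE}(u)=1$.

*Step* 5. Suppose that $P$ is not of type I, and fix $n$ with $\liminf_{a\to0}\beta_n(a)/a=0$. We construct a utility function with $\mathrm{AE}(u)=1$ for which the law holds.

We shall choose integers $k_j$ with $k_1\ge3$ and $k_{j+1}\ge k_j+3$. They determine a sequence $(m_k)$ by $m_0=1$ and

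$$m_{k+1}=\begin{cases}2^{j+2}m_k,&\text{if }k=k_j,\\ 4m_k,&\text{otherwise.}\end{cases}$$

The choice is made so that

$$(17)\qquad m_{k_j}\,\beta_n(16/m_{k_j})\le64\cdot4^{-j}.$$

Once $k_1,\ldots,k_{j-1}$ are fixed, continue the sequence with ratio 4. Take $a>0$ with $\beta_n(a)\le4^{-j}a$. If $a$ is small enough, there is an admissible index $k_j$ with $a/4<16/m_{k_j}\le a$, and (17) follows.

Take $u$ from Lemma 2. By (8), $\Phi(2^{k_j+2})/\Phi(2^{k_j})\ge2^j$, so $\mathrm{AE}(u)=1$. Suppose that $\sum_k\Phi(2^k)a_k<\infty$. Then $\sum_{k\ge3}m_{k-1}a_k<\infty$, and so $a_k\le1/m_{k-1}$ for all large $k$. Consider such a $k$.

If $|k-k_j|\ge2$ for all $j$, then $m_{k+2}=64m_{k-1}$, and

$$\Phi(2^{k+2})\beta_n(a_k)\le2m_{k+2}\cdot2a_k=256\,m_{k-1}a_k.$$

If $|k-k_j|\le1$, then $a_k\le16/m_{k_j}$ and $m_{k+2}\le2^{j+6}m_{k_j}$. By (17),

$$\Phi(2^{k+2})\beta_n(a_k)\le2^{j+7}m_{k_j}\beta_n(16/m_{k_j})\le2^{13-j}.$$

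Both families of bounds are summable, so (4) holds.

Steps 4 and 5 prove statement 2. The final assertion follows from Steps 3 and 4, Theorem 12 and Proposition 7. $\square$

REMARK 3. By Examples 1 and 2, the conclusion of [17], Theorem 29, fails for *every* utility function with $\mathrm{AE}(u)=1$. It fails for the map $x\mapsto2x\bmod1$, and for a self-adjoint operator on any nonatomic space. By Proposition 7, the second law holds for all $u$-entropies if and only if it holds for the single functional $\ln\|f\|_\infty$, the Rényi entropy of order $\infty$.

When the elasticity approaches 1 monotonically, the series test has a closed form in terms of $u$ itself.

COROLLARY 15. *Suppose that $xu'(x)/u(x)$ is nondecreasing for large $x$ and tends to 1. Put $\sigma(a)=au(1/a)$ for $a>0$ and $\sigma(0)=0$. Then $P$ obeys the second law for $u$ if and only if $P$ is exact and*

$$(18)\qquad \inf_{n\ge1}\,\limsup_{a\to0}\frac{\sigma(\beta_n(a))}{\sigma(a)}=0.$$

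PROOF. Let $0<a\le\frac12$, put $x=1/a$, and let $\tau$ be the unique solution of $\Phi(\tau)=x$. By (5), $\tau u(x)\le2x$. For $t=1/u'(x)$ we have $u(x)=(\varphi(t)+x)/t$. This is at least $x/\tau$ if $t\ge\tau$, and at least $(x-1)/\tau$ if $t<\tau$. Hence

$$\tfrac12\le\sigma(a)\,\Phi^{-1}(1/a)\le2.$$

Since $\beta_n(a)\le2a$, condition (18) is equivalent to the following: for every $L\ge1$ there is an $n$ such that

$$(19)\qquad \Phi(Lt)\,\beta_n(1/\Phi(t))\le1\qquad\text{for all large }t.$$

By (7), for each $\lambda>1$ the ratio $\Phi(\lambda t)/\Phi(t)$ is nondecreasing for large $t$ and tends to $\infty$.

Assume (19) with $L=4$, and let $\sum_k\Phi(2^k)a_k<\infty$. For large $k$ with $a_k>0$ we can write $a_k=1/\Phi(t_k)$ with $t_k\ge2^k$. Then

$$\Phi(2^{k+2})\beta_n(a_k)\le\frac{\Phi(4\cdot2^k)}{\Phi(4t_k)}\le\frac{\Phi(2^k)}{\Phi(t_k)}=\Phi(2^k)a_k,$$

so (4) holds.

Conversely, $S(n,r)$ implies (19) with $L=2^{r-2}$. Indeed, suppose that the inequality in (19) fails at points $t_j\to\infty$. Choose $k_j$ with $t_j/4<2^{k_j}\le t_j/2$. Then $\Phi(2^{k_j})/\Phi(t_j)\to0$. Pass to a subsequence along which these ratios are summable and the $k_j$ are distinct. Put $a_{k_j}=1/\Phi(t_j)$, and $a_k=0$ otherwise. Since $2^{k_j+r}>Lt_j$, this sequence violates $S(n,r)$. Theorem 13 completes the proof. $\square$

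EXAMPLE 4. Let $u(x)=x/\ln x+c$ for large $x$. Its elasticity $(1-1/\ln x)/(1+cx^{-1}\ln x)$ eventually increases to 1, and $\sigma(a)\sim1/\ln(1/a)$ as $a\to0$. So an exact operator obeys the second law for $u$ if and only if for every $p$ there is an $n$ with $\beta_n(a)=O(a^p)$. By Example 3, the Ornstein–Uhlenbeck operator has this property, although $\mathrm{AE}(u)=1$.

### 4.4. *Continuous time.*

Let $\{P_t\}_{t\ge0}$ be a semigroup of doubly stochastic operators, with no continuity in $t$ assumed. It is *asymptotically stable* if $\|P_tf-1\|_1\to0$ as $t\to\infty$ for every $f\in D(\mu)$.

THEOREM 16. *For any utility function $u$, the following conditions are equivalent:*

1. *$H_u(P_tf)\to0$ as $t\to\infty$ for every $f\in D(\mu)$ with $H_u(f)<\infty$;*
2. *the semigroup is asymptotically stable, and the operator $P_1$ satisfies (4) for some $n$.*

*These conditions hold for every utility function if and only if $\|P_t-\Pi\|_{\infty\to\infty}\to0$ as $t\to\infty$.*

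PROOF. By (9) and Lemma 5, $H_u(P_tf)$ is nonincreasing in $t$. So are $\|P_tf-1\|_1$ and $\|P_t-\Pi\|_{\infty\to\infty}$. All three limits can therefore be computed along the integers, and the assertions follow from Theorems 13 and 14 applied to $P_1$. $\square$
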